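\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{\left|#1\right\rangle}

\begin{document}

\title{Sequential generation of $N$-way tangles of polylogarithmic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a process that builds polynomial invariants one qubit at a time
without raising their degree. For every $N$ it gives an explicit invariant
of $N$ qubits, under $SL(2,\mathbb C)^{\otimes N}$ and under qubit
permutations, which vanishes on all biseparable pure states and does not
vanish on the GHZ state. Its degree is $(1+o(1))\ln^2N/(2\ln\ln N)$. Earlier
constructions have degree $2^{N-1}$ or $2(N-1)$, and the latter had been
suggested to be the minimum. More generally, entanglement among more than $k$
qubits is detected in degree $(1+o(1))\ln^2k/(2\ln\ln k)$, whatever the size
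of the system. No polynomial of degree below $(1-o(1))\log_2k$ can do this.
For invariants that vanish on biseparable states by a permutation selection
rule, our degree is shown to be asymptotically optimal, including the
constant.
\end{abstract}

\maketitle

\section{Introduction}

A pure state of several qubits may be entangled without all of its qubits
being entangled together. It is called $k$-producible \cite{gtb} if it is a
tensor product of states of at most $k$ qubits each. The $(N-1)$-producible
states of $N$ qubits are the biseparable ones, and all other states have
genuine $N$-way entanglement. For two and three qubits, genuine entanglement
is measured by the concurrence \cite{hill} and the three-tangle \cite{ckw},
which are moduli of polynomials of degree two and four in the state
coefficients. An analogous $N$-way tangle calls for a polynomial that is
invariant under local operations of determinant one and is zero on every
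biseparable state. Such a polynomial is known as a \emph{filter}
\cite{os05,do09}. A single filter has to take care of $2^{N-1}-1$
bipartitions, so one expects its degree to grow quickly with $N$.

In this article we show that the degree need only be polylogarithmic. We
contract the qubits of several copies of the state one after another, and
follow the phase which the result acquires under a cyclic permutation of $p$
copies. This phase counts the contracted qubits modulo $p$, and a group of
qubits can factor out only if the count is zero. A few small primes then
suffice to exclude every group size. The main result (Theorem~\ref{main}) is
an explicit invariant, symmetric in the qubits, which vanishes on all
$k$-producible states, is nonzero on the Greenberger--Horne--Zeilinger (GHZ)
state, and has degree
\begin{equation}
d=(1+o(1))\,\frac{\ln^2k}{2\ln\ln k}\qquad(k\to\infty),
\label{asym}
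\end{equation}
uniformly in $N>k$. The case $k=N-1$ is a filter.

Sharma and Sharma \cite{ss} generated $N$-way tangles sequentially, by taking
a transvectant each time a qubit is added. Every step doubles the degree, so
their $N$-qubit invariant has degree $2^{N-1}$. The invariants of four and
five qubits were studied by Luque and Thibon \cite{lt03,lt06}, and the
corresponding filters by Djokovi\'c and Osterloh \cite{do09}. The $N$-tangle
of Wong and Christensen \cite{wc} has bounded degree, but is not a filter for
$N\ge4$. Osterloh and Siewert \cite{os05,os06,os10} gave a scheme for filters
of degree $2(N-1)$, and suggested on this basis that the filter property
requires at least that degree (Sec.~II\,B of Ref.~\cite{os10}). If
determinant-one invariance is given up, the cumulant polynomial of Mitchison
\cite{mit} vanishes on all biseparable states and has degree $N$. Functions
with the same vanishing property have recently been obtained by M\"obius
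inversion \cite{gadde}, and the equations of producible states enter the
hierarchies of Ref.~\cite{djl}. We know of no earlier construction whose
degree is sublinear in $N$.

To illustrate the gain, for $N=210$ the degrees in Refs.~\cite{ss} and
\cite{os10} are $2^{209}$ and $418$, while ours is $24$. Two lower bounds
accompany the construction. Any nonzero polynomial that vanishes on the
$k$-producible states has degree at least $\log_2k-2\log_2\log_2k$
(Theorem~\ref{lower}), so Eq.~(\ref{asym}) is within a square of the best
possible. Among filters that owe their vanishing to a selection rule for
permutations of the copies, Eq.~(\ref{asym}) is asymptotically exact
(Theorem~\ref{sharp}). We do not close the gap between the upper and lower
bounds for unrestricted polynomials.

Section~II sets up the sequential contraction and derives the selection rule.
The single-qubit forms to be contracted are introduced in Sec.~III, and one
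of their values is computed in Appendix~A. In Sec.~IV we treat six qubits,
then the general case, and define the tangles. Section~V contains the lower
bounds, the first of which rests on a decomposition proved in Appendix~B.
Section~VI concludes.

\section{Structure of invariants on $d$ copies of an $N$ qubit state}

We write pure states, which need not be normalized, as
\begin{equation}
\ket{\Psi}=\sum_{i_1,\dots,i_N\in\{0,1\}}a_{i_1\dots i_N}\ket{i_1\dots i_N}.
\end{equation}
In $d$ copies of the state, qubit $q$ carries a string
$x^q=(x^q_1,\dots,x^q_d)\in\{0,1\}^d$. The coefficients of
$\ket{\Psi}^{\otimes d}$ are
\begin{equation}
\Psi_0(x^1,\dots,x^N)=\prod_{\nu=1}^d a_{x^1_\nu\dots x^N_\nu}.
\end{equation}

Let $\epsilon(0,1)=-\epsilon(1,0)=1$ and $\epsilon(0,0)=\epsilon(1,1)=0$, and
abbreviate $\epsilon(x_\mu,x_\nu)$ by $\epsilon_{\mu\nu}$. A \emph{singlet
form} on $d=2m$ copies is a linear combination of products of $m$ factors
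$\epsilon_{\mu\nu}$, with each copy occurring once in each product. It is
supported on strings with $m$ zeros and $m$ ones. If $\bar x$ denotes the
complement of $x$, then
\begin{equation}
u(\bar x)=(-1)^m u(x).
\label{flip}
\end{equation}

Choose a singlet form $u_q$ for each qubit and contract the qubits in turn,
\begin{equation}
\Psi_j(x^{j+1},\dots,x^N)=\sum_{x^j}u_j(x^j)\,\Psi_{j-1}(x^j,\dots,x^N).
\label{step}
\end{equation}
Every component of $\Psi_j$ has degree $d$ in the state coefficients. Since
$\sum_{i,i'}\epsilon(i,i')M_{il}M_{i'l'}=\epsilon(l,l')\det M$, it is also
invariant under $SL(2,\mathbb C)$ on each of the first $j$ qubits. The last
step gives an $SL(2,\mathbb C)^{\otimes N}$ invariant,
\begin{equation}
[u_1,\dots,u_N]:=\Psi_N ,
\end{equation}
which does not depend on the order in which the qubits are contracted. We
call it a \emph{contraction}. A product of contractions is again a
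contraction, whose forms are products over disjoint sets of copies. On the
state
\begin{equation}
\ket{G}=\alpha\ket{0\dots0}+\beta\ket{1\dots1}
\end{equation}
only terms with $x^1=\dots=x^N$ survive, so that
\begin{equation}
[u_1,\dots,u_N](G)=(\alpha\beta)^m\sum_x u_1(x)\cdots u_N(x).
\label{ghz}
\end{equation}

A permutation $\sigma$ of the copies acts on strings by
$(\sigma x)_\nu=x_{\sigma^{-1}(\nu)}$. We say that $u$ has \emph{phase}
$\lambda$ under $\sigma$ if $u(\sigma x)=\lambda u(x)$ for all $x$. Suppose
that $u_1,\dots,u_j$ have phases $\lambda_1,\dots,\lambda_j$ under the same
$\sigma$. The function $\Psi_0$ is unchanged when $\sigma$ acts on all its
arguments. Replacing $x^j$ by $\sigma x^j$ in Eq.~(\ref{step}), we find by
induction that
\begin{equation}
\Psi_j(\sigma x^{j+1},\dots,\sigma x^N)
=\lambda_1\cdots\lambda_j\,\Psi_j(x^{j+1},\dots,x^N).
\label{phase}
\end{equation}
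If the first $j$ qubits factor out of $\ket\Psi$, then $\Psi_j$ is a multiple
of the $d$th tensor power of the remaining factor, and hence is unchanged by
$\sigma$. It must therefore be zero unless $\lambda_1\cdots\lambda_j=1$. As
the order of the qubits is arbitrary, we have proved the following selection
rule.

\begin{lemma}\label{rule}
Let $A$ be a set of qubits whose forms have phases $\lambda_q$ under one
permutation of the copies, with $\prod_{q\in A}\lambda_q\ne1$. Then
$[u_1,\dots,u_N]$ vanishes on every state that factorizes between $A$ and its
complement. If $A$ contains all qubits, it vanishes identically.
\end{lemma}

For an exchange of two copies, this is the observation behind the combs of
Osterloh and Siewert \cite{os10}. It also accounts for the degree $2(N-1)$.
Each exchange supplies one parity check on the set $A$, and $N-1$ parity
checks are needed to reject every set other than the empty and the full one.
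A permutation of large order does much better. If all forms have the phase
$e^{2\pi i/n}$, it rejects at once every set of size $1,\dots,n-1$.

\section{Singlet forms with a prescribed phase}

For each prime $p$ we need a singlet form $f_p$ with phase
$\zeta=e^{2\pi i/p}$ under some permutation, and a string $z$ with
$f_p(z)\ne0$. For $p=2$ we take $f_2=\epsilon_{12}$, the exchange of the two
copies, and $z=(0,1)$.

For $p=2h+1$ we use $p+1$ copies, labelled by $\mathbb Z_p$ and one further
symbol $\infty$. The pairings of a round-robin tournament give
\begin{equation}
D_j=\epsilon_{\infty j}\prod_{t=1}^{h}\epsilon_{j+t,\,j-t},
\qquad
f_p=\sum_{j\in\mathbb Z_p}\zeta^{\,j}D_j .
\label{fp}
\end{equation}
Let $\sigma$ send $\nu$ to $\nu+1$ and fix $\infty$. Then
$D_j(\sigma x)=D_{j-1}(x)$, so $f_p$ has phase $\zeta$. Let $z$ be the string
with zeros at $\infty,1,\dots,h$ and ones elsewhere. It is shown in
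Appendix~A that
\begin{equation}
f_p(z)=1+(-1)^h\zeta^{h+1}\ne0 .
\label{value}
\end{equation}

By Eqs.~(\ref{flip}) and (\ref{ghz}), a contraction of degree $2m$ vanishes
on $\ket G$ when $mN$ is odd. In that case we add two copies fixed by
$\sigma$, multiply $f_p$ by $\epsilon$ on these copies, and extend $z$ by
$(0,1)$. This changes neither the phase nor the value $f_p(z)$, and we keep
the same names. The number $d_p=2m_p$ of copies used for the prime $p$ is
thus the least even integer satisfying
\begin{equation}
d_p\ge p,\qquad N d_p\equiv0\pmod 4 .
\label{dp}
\end{equation}
In particular, $d_p\le p+3$.

\subsection{Closing forms}

To prevent cancellations in Eq.~(\ref{ghz}), we reserve two qubits for forms
that single out $z$. Write $m=m_p$. Let $r_1,\dots,r_m$ be the positions of
the zeros of $z$ and $s_1,\dots,s_m$ those of its ones, and put
$r_{m+1}=r_1$. Define
\begin{equation}
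v_p=\prod_{l=1}^m\epsilon_{r_ls_l},\qquad
w_p=\prod_{l=1}^m\epsilon_{r_{l+1}s_l}.
\end{equation}
The product $v_p(x)w_p(x)$ is nonzero only when $x$ alternates along the
cycle $r_1,s_1,r_2,s_2,\dots$. Hence
\begin{equation}
v_p(x)w_p(x)=
\begin{cases}1,& x=z\text{ or }x=\bar z,\\ 0,&\text{otherwise.}\end{cases}
\label{close}
\end{equation}

Bipartitions that separate the two reserved qubits will be handled by two
forms on four copies,
\begin{equation}
b=\epsilon_{12}\epsilon_{34},\qquad
c=\epsilon_{13}\epsilon_{42}+\epsilon_{23}\epsilon_{41}.
\end{equation}
Up to normalization, these are the two second-order combs of
Ref.~\cite{os10}. Under the exchange of copies $1$ and $2$, $b$ has phase
$-1$ and $c$ has phase $+1$. The form $b$ is supported on $0101$, $0110$,
$1010$ and $1001$, and on each of these strings $b^2=c=1$.

\section{Polynomial invariants of an $N$ qubit state based on prime moduli}

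\subsection{Six-way correlations}

The mechanism is already visible for six qubits, where no closing forms are
needed. Put
\begin{equation}
H=[f_2,f_2,f_2,f_2,f_2,f_2],\qquad Q=[f_3,f_3,f_3,f_3,f_3,f_3].
\end{equation}
Here $H$ is the quadratic invariant of Ref.~\cite{wc} and $Q$ is quartic. By
Lemma~\ref{rule}, $H$ vanishes if a group of $1$, $3$ or $5$ qubits factors
out, and $Q$ vanishes if a group of $1$, $2$, $4$ or $5$ qubits does. So $HQ$
is a filter.

The six strings with two zeros and two ones are the three rotations of $z$
and their complements. On each of them $f_3^6=(1-\zeta^2)^6=-27$, where
$\zeta=e^{2\pi i/3}$. Equation~(\ref{ghz}) then gives
\begin{equation}
H(G)\,Q(G)=2\alpha\beta\cdot(-162)(\alpha\beta)^2=-324\,(\alpha\beta)^3 .
\end{equation}
This permutation-symmetric filter has degree $6$, whereas $2(N-1)=10$ and
$2^{N-1}=32$.

\subsection{Correlations among more than $k$ qubits}

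Let $N>k\ge1$, and reserve qubits $N-1$ and $N$. For each prime $p$, define
\begin{equation}
T_p=[\underbrace{f_p,\dots,f_p}_{N-2},v_p,w_p].
\end{equation}
By Lemma~\ref{rule}, $T_p$ vanishes whenever a group $A$ of unreserved qubits
factors out and $p$ does not divide $|A|$. Since $m_pN$ is even,
Eqs.~(\ref{flip}), (\ref{ghz}) and (\ref{close}) give
\begin{equation}
T_p(G)=(\alpha\beta)^{m_p}\left[f_p(z)^{N-2}+f_p(\bar z)^{N-2}\right]
=2f_p(z)^{N-2}(\alpha\beta)^{m_p}.
\label{tp}
\end{equation}
We also use the quartic invariant
\begin{equation}
K=[\underbrace{c,\dots,c}_{N-2},b,b],\qquad K(G)=4(\alpha\beta)^2 .
\label{kk}
\end{equation}
By Lemma~\ref{rule}, $K$ vanishes whenever a group containing exactly one
reserved qubit factors out.

Let $P$ be the least prime with $\prod_{p\le P}p>k$, and set
\begin{equation}
F=K\prod_{p\le P}T_p,\qquad d=\deg F=4+\sum_{p\le P}d_p .
\label{F}
\end{equation}
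Take a $k$-producible state, split into blocks of at most $k$ qubits. Since
$k<N$, there are at least two blocks. If the reserved qubits lie in different
blocks, then $K=0$. Otherwise some block $A$ contains neither of them. As
$1\le|A|\le k<\prod_{p\le P}p$, some prime $p\le P$ does not divide $|A|$,
and for this prime $T_p=0$. In both cases $F=0$. On the other hand,
Eqs.~(\ref{value}), (\ref{tp}) and (\ref{kk}) show that
$F(G)=C(2\alpha\beta)^{d/2}$ with a constant $C\ne0$.

It remains to restore the symmetry between the qubits. Let $F^{(i,j)}$ be the
polynomial obtained when qubits $i$ and $j$ take the roles of $N-1$ and $N$.
All other qubits carry the same form, so a permutation of the qubits merely
permutes the $F^{(i,j)}$. Each of them vanishes on the $k$-producible states,
and they all take the same value on $\ket G$. We define
\begin{equation}
\mathcal F_{N,k}=\frac{1}{C\,N(N-1)}\sum_{i\ne j}F^{(i,j)} .
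\end{equation}

Finally, the prime number theorem gives $\ln\prod_{p\le P}p\sim P$, whence
$P\sim\ln k$. It also gives $\sum_{p\le P}p\sim P^2/(2\ln P)$. The
differences $d_p-p\le3$ contribute only $O(P)$ to the degree. We have
therefore proved our main result.

\begin{theorem}\label{main}
For all $N>k\ge1$, the polynomial $\mathcal F_{N,k}$ is invariant under
$SL(2,\mathbb C)^{\otimes N}$ and under permutations of the qubits. It
vanishes on every $k$-producible pure state, and equals
$(2\alpha\beta)^{d/2}$ on $\alpha\ket{0\dots0}+\beta\ket{1\dots1}$. It is
homogeneous of the degree $d$ given in Eq.~(\ref{F}), and
\[
d=(1+o(1))\,\frac{\ln^2k}{2\ln\ln k}
\]
as $k\to\infty$, uniformly in $N$. In particular, $\mathcal F_{N,N-1}$ is a
filter of degree $(1+o(1))\ln^2N/(2\ln\ln N)$.
\end{theorem}

Table~\ref{tab} lists the degrees that follow from Eqs.~(\ref{dp}) and
(\ref{F}).

\begin{table}[h]
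\caption{Degree of $\mathcal F_{N,k}$ for $k<\prod_{p\le P}p$. For filters,
the second row is the largest number of qubits covered.}
\label{tab}
\begin{tabular}{l|rrrrrr}
\hline\hline
Largest prime $P$ & 3 & 5 & 7 & 11 & 13 & 17\\
$\prod_{p\le P}p$ & \ 6 & \ 30 & \ 210 & \ 2310 & \ 30030 & \ 510510\\
\hline
Degree for even $N$ & 10 & 16 & 24 & 36 & 50 & 68\\
Degree for odd $N$ & 12 & 20 & 28 & 40 & 56 & 76\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Tangles and their evaluation}

Verstraete, Dehaene and De Moor \cite{vdm} proved that a nonnegative function
of pure states is an entanglement monotone if it is invariant under local
operations of determinant one and linearly homogeneous in
$\ket\Psi\langle\Psi|$. Hence
\begin{equation}
\tau_{N,k}=\left|\mathcal F_{N,k}\right|^{2/d}
\end{equation}
is an entanglement monotone. It equals $2|\alpha\beta|$ on $\ket G$, and so
equals one on the GHZ state. Being a power of the modulus of a nonzero
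polynomial, it is positive on almost all pure states. Its convex roof
vanishes on every mixture of $k$-producible states. For $k=N-1$ it is a
genuine $N$-way tangle.

Each factor in Eq.~(\ref{F}) involves only $O(\ln N)$ copies, which makes the
tangle computable on matrix product states. Suppose that
$a_{i_1\dots i_N}=M_1^{i_1}\cdots M_N^{i_N}$, with matrices of size at most
$\chi$, the first being a row and the last a column. A contraction on $n$
copies is then
\begin{equation}
[u_1,\dots,u_N]=E_1\cdots E_N,\qquad
E_q=\sum_x u_q(x)\,M_q^{x_1}\otimes\dots\otimes M_q^{x_n}.
\end{equation}
For $n=O(\ln N)$ and fixed $\chi$, both the size $\chi^n$ of $E_q$ and the
number $2^n$ of its terms are polynomial in $N$. Thus $\mathcal F_{N,k}$ can
be evaluated with polynomially many arithmetic operations.

The construction also transfers to other standard resource states, if local
unitary invariance is all that is required. Consider the graph state
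$\ket\Phi$ \cite{heb} of a connected graph of maximum degree $\Delta$. An
edge touches, or is joined by an edge to, at most $2\Delta(\Delta-1)$ other
edges. A greedy colouring therefore divides the edges of a spanning tree into
$t\le2\Delta^2$ induced matchings. Take one copy of $\ket\Phi$ for each
matching, and contract the qubits outside that matching with $\langle0|$.
What remains is a product of two-qubit graph states, which local Hadamard
gates turn into pairs $\ket{00}+\ket{11}$. Applying
$\ket0\langle0\dots0|+\ket1\langle1\dots1|$ at every site of the tree
produces a multiple of the GHZ state.

Let $L$ be the resulting product of local linear maps. The polynomial
$\Psi\mapsto\mathcal F_{N,k}(L\Psi^{\otimes t})$ has degree $td$ and is
nonzero at $\Phi$. It vanishes on $k$-producible states, because $L$
preserves their block structure. Averaging its squared modulus over local
unitaries gives the following.

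\begin{corollary}
For every connected graph state of $N$ qubits and maximum degree $\Delta$,
there is a nonnegative local unitary invariant polynomial, of total degree
$O(\Delta^2\ln^2N/\ln\ln N)$ in the coefficients and their conjugates, which
is positive on that state and zero on all biseparable pure states.
\end{corollary}

\section{Lower bounds on the degree}

\subsection{Arbitrary polynomials}

We first impose no invariance, and allow complex conjugates of the
coefficients. Suppose that a nonzero polynomial vanishes on all
$k$-producible vectors. This set is closed under multiplication by complex
scalars, so each bihomogeneous part of the polynomial vanishes on it too.
Consider a nonzero part, of degree $r$ in the coefficients and degree $s$ in
their conjugates. Put $n=r+s$, which is at least one.

For a set $R$ of qubits, let $\mathcal S_R$ be the span of the vectors
$\phi^{\otimes r}\otimes\bar\phi^{\otimes s}$, where $\phi$ runs over the
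states of $R$. By polarization, $\mathcal S_R$ is the space of all tensors on
$n$ copies of $R$ that are fixed by the group $S_r\times S_s$ permuting the
copies. Our polynomial is a nonzero linear functional on
$\mathcal S_{\{1,\dots,N\}}$. Put
\begin{equation}
B=\binom{n}{\lfloor n/2\rfloor},\qquad n_0=\lfloor B\ln n!\rfloor+1 .
\end{equation}
We prove in Appendix~B that, whenever $|R|>n_0$,
\begin{equation}
\mathcal S_R=\sum_{A\subset R,\ 1\le|A|\le n_0}
\mathcal S_A\otimes\mathcal S_{R\setminus A}.
\label{dec}
\end{equation}
Applying this repeatedly to $R\setminus A$, we see that
$\mathcal S_{\{1,\dots,N\}}$ is spanned by the vectors
$\Psi^{\otimes r}\otimes\bar\Psi^{\otimes s}$ with $\Psi$ an
$n_0$-producible state. If $k\ge n_0$, the functional would be zero. Hence
$k\le B\ln n!$, and the right-hand side is nondecreasing in $n$.

\begin{theorem}\label{lower}
Let $N>k\ge2$. If a nonzero polynomial of total degree $d$ in the state
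coefficients and their conjugates vanishes on all $k$-producible vectors,
then
\[
k\le\binom{d}{\lfloor d/2\rfloor}\ln d!,
\qquad\text{and hence}\qquad
d\ge\log_2k-2\log_2\log_2k .
\]
\end{theorem}

The second inequality is clear if $d\ge\log_2k$. Otherwise it follows from
$k\le2^dd^2\le2^d(\log_2k)^2$.

For $s=0$, Eq.~(\ref{dec}) says that multilinear invariants of $S_n$ in many
vector variables are sums of products of smaller invariants. It is thus a
degree bound of the type introduced by Noether for finite groups. In this
language, the construction of Sec.~IV parallels Schmid's use of a cyclic
subgroup to produce indecomposable invariants of high degree \cite{schmid}.

\subsection{Filters obtained from the selection rule}

Call a nonzero contraction $[u_1,\dots,u_N]$ a \emph{selection-rule filter}
if, for every bipartition, one of the two sides satisfies the hypothesis of
Lemma~\ref{rule}. The forms are arbitrary. The permutation may depend on the
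bipartition, and different permutations need not commute. The polynomial $F$
of Eq.~(\ref{F}), with $k=N-1$, belongs to this class. So does every comb
filter that is based on the parity checks described in Sec.~II.

We use two known facts. Landau \cite{landau} proved that the largest order
$g(d)$ of an element of $S_d$ satisfies $\ln g(d)\sim\sqrt{d\ln d}$. Further,
let $\Gamma$ be a finite abelian group whose largest element order is $e$.
Then every sequence of more than $e\,(1+\ln(|\Gamma|/e))$ elements of
$\Gamma$ has a nonempty subsequence with product one \cite{mesh,agp}.

The group of one-dimensional characters of a subgroup $\Sigma\le S_d$ is
isomorphic to an abelian quotient of $\Sigma$. It therefore has at most $d!$
elements, each of order at most $g(d)$. Consequently, among any
\begin{equation}
J=\lfloor g(d)(1+\ln d!)\rfloor+1
\end{equation}
such characters, some nonempty subproduct is trivial.

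Now take a selection-rule filter of degree $d$. For a nonempty set $A$ of
qubits, let $\Sigma_A$ be the group of permutations under which every $u_q$
with $q\in A$ has a phase. The product of these phases is a character
$\lambda_A$ of $\Sigma_A$. Note that
$\Sigma_{A\cup A'}=\Sigma_A\cap\Sigma_{A'}$.

A strictly monotone chain of subgroups of $S_d$ has at most
$\ell=\lfloor\log_2d!\rfloor+1$ members. Hence every nonempty set $R$ of
qubits contains a nonempty subset $R'$ with $|R'|\le\ell$ and
$\Sigma_{R'}=\Sigma_R$. It is found by adding qubits for as long as they
shrink the group. Starting from all qubits, we remove such subsets one after
another. This partitions the qubits into at least $N/\ell$ blocks, whose
groups form a nondecreasing chain.

Suppose that $N\ge\ell^2(J+1)$. Then $J+1$ of the blocks have the same group
$\Sigma$. Set one of them aside. Among the other $J$, choose a nonempty
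collection whose characters have trivial product, and let $A$ be its union.
Then $\Sigma_A=\Sigma$ and $\lambda_A=1$, so Lemma~\ref{rule} does not apply
to $A$.

The complement $A^c$ contains the block set aside, so
$\Sigma_{A^c}\subseteq\Sigma$. Thus all $N$ forms have a phase under any
$\sigma\in\Sigma_{A^c}$. Since the contraction is not identically zero, the
last assertion of Lemma~\ref{rule} gives
$\lambda_A(\sigma)\lambda_{A^c}(\sigma)=1$. Hence $\lambda_{A^c}=1$, and the
lemma does not apply to $A^c$ either. This contradicts the definition of a
selection-rule filter.

We conclude that $N<\ell^2(J+1)$, and therefore
\begin{equation}
\ln N\le\ln g(d)+O(\ln d)=(1+o(1))\sqrt{d\ln d}.
\end{equation}
If $d\le\ln^2N$, then $\ln d\le2\ln\ln N$, and it follows that
$d\ge(1-o(1))\ln^2N/(2\ln\ln N)$. For larger $d$ this bound is immediate. The
polynomial $F$ attains it, which proves the following.

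\begin{theorem}\label{sharp}
The least degree of a selection-rule filter on $N$ qubits is
$(1+o(1))\ln^2N/(2\ln\ln N)$.
\end{theorem}

\section{Conclusions}

When qubits are contracted against forms with a definite phase, the number of
contracted qubits is recorded in a root of unity, and the degree stays fixed.
Combining the primes up to about $\ln N$ gives a permutation-symmetric
$N$-way tangle of degree $(1+o(1))\ln^2N/(2\ln\ln N)$. This replaces the
exponential degree of the transvectant chain \cite{ss} and the linear degree
of the comb filters, and it shows that the bound $2(N-1)$ suggested in
Ref.~\cite{os10} does not hold for filters in general. For entanglement among
more than $k$ qubits, the degree is controlled by $k$ alone. It is
asymptotically optimal among selection-rule filters, and no polynomial of any
kind can have a degree of smaller order than the logarithm.

The tangles certify genuine entanglement when they are positive, but they do
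not detect all of it. Like every nonconstant homogeneous
$SL(2,\mathbb C)^{\otimes N}$ invariant, $\mathcal F_{N,k}$ vanishes on the W
state for $N\ge3$. Low degree also does not imply that an unknown state can
be tested with few copies. Deciding with bounded error whether a state is
biseparable or far from biseparable takes $\Omega(N/\log N)$ copies
\cite{jm}. Our lower bounds leave undecided here whether a polynomial outside
the selection-rule class can improve on Eq.~(\ref{asym}).

\appendix

\section{Value of the form $f_p$ on the string $z$}

Let $p=2h+1$. On the ring $\mathbb Z_p$, the string $z$ is zero on the arc
$X=\{1,\dots,h\}$ and one on the arc $Y=\{h+1,\dots,p\}$, where $p\equiv0$.
Also $z_\infty=0$. For $D_j(z)$ to be nonzero, the two members of every pair
in Eq.~(\ref{fp}) must carry different values. This requires that $j\in Y$
and that the reflection $\nu\mapsto2j-\nu$ map $X$ onto $Y\setminus\{j\}$.
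The image of $X$ is an arc, so $j$ must be an end point of $Y$. Only $j=0$
and $j=h+1$ can therefore contribute.

For $j=0$ we have $z_t=0$ and $z_{-t}=1$ for $1\le t\le h$, and $z_0=1$. All
factors equal one, so $D_0(z)=1$. For $j=h+1$ we have $z_{j+t}=1$ and
$z_{j-t}=0$ for $1\le t\le h$, and $z_j=1$. Hence $D_{h+1}(z)=(-1)^h$. This
gives
\begin{equation}
f_p(z)=1+(-1)^h\zeta^{h+1}.
\end{equation}
Since $0<h+1<p$, the number $\zeta^{h+1}$ has the odd order $p$. It is thus
neither $1$ nor $-1$, and $f_p(z)\ne0$.

\section{Decomposition of tensors fixed by permutations of the copies}

We prove Eq.~(\ref{dec}). The identity used below is the one in Fogarty's
proof of Noether's bound \cite{fog}. We shorten the product in it by a greedy
covering, as is done for abelian groups in Ref.~\cite{agp}.

Write $\Sigma=S_r\times S_s$, and number the qubits of $R$ as
$1,\dots,|R|$. Fix a basis vector
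$\ket{\mathbf x}=\bigotimes_{q\in R}\ket{x^q}$ with $x^q\in\{0,1\}^n$. We
choose strings $y^1,\dots,y^{n_0}$ such that every $\sigma\in\Sigma$
satisfies $\sigma y^q=x^q$ for at least one $q\le n_0$.

Let $U_0=\Sigma$. Given $U_{q-1}$, the strings $\sigma^{-1}x^q$ with
$\sigma\in U_{q-1}$ all have the same number of ones, so they take at most
$B$ values. Let $y^q$ be a most frequent value, or any string if $U_{q-1}$ is
empty. Put
\begin{equation}
U_q=\{\sigma\in U_{q-1}:\sigma y^q\ne x^q\}.
\end{equation}
Then $|U_q|\le(1-1/B)|U_{q-1}|$, so $|U_{n_0}|\le n!\,e^{-n_0/B}<1$. Thus
$U_{n_0}$ is empty, as required.

Every term of the following sum now contains a zero factor, so
\begin{equation}
\sum_{\sigma\in\Sigma}\
\bigotimes_{q\le n_0}\left(\ket{x^q}-\ket{\sigma y^q}\right)
\otimes\bigotimes_{q>n_0}\ket{x^q}=0 .
\end{equation}
On expanding the product we obtain
\begin{equation}
|\Sigma|\,\ket{\mathbf x}
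=-\sum_{\emptyset\ne A\subseteq\{1,\dots,n_0\}}(-1)^{|A|}\,
\ket{\xi_A}\otimes\bigotimes_{q\in R\setminus A}\ket{x^q},
\qquad
\ket{\xi_A}=\sum_{\sigma\in\Sigma}\bigotimes_{q\in A}\ket{\sigma y^q}.
\end{equation}
The vector $\ket{\xi_A}$ is fixed by $\Sigma$, so it lies in $\mathcal S_A$.
Average both sides over $\Sigma$, acting on all qubits of $R$ at once. This
leaves $\ket{\xi_A}$ unchanged and projects the factor beside it into
$\mathcal S_{R\setminus A}$. The average of $\ket{\mathbf x}$ therefore
belongs to the right-hand side of Eq.~(\ref{dec}). Such averages span
$\mathcal S_R$. The reverse inclusion holds because
$\mathcal S_A\otimes\mathcal S_{R\setminus A}$ is fixed by $\Sigma$.

\end{document}
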